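# Converse theorems for many-sorted and non-disjoint theory combination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Necessary and sufficient conditions for combining decision procedures have been known only for one-sorted theories with disjoint signatures. We prove such conditions for theories that share sorts, symbols and a background theory. Over any computably enumerable background, a theory has a general combination method exactly when it can be effectively reduced to the existential fragment of the shared language. In particular, a many-sorted theory can be disjointly combined with every decidable theory if and only if it is decidable and strongly polite. We also prove the converse of Ghilardi's non-disjoint Nelson–Oppen theorem. The last two results hold even if one tests only against finitely axiomatized theories.

## 1. Introduction

Call a theory *decidable* if satisfiability of its quantifier-free formulas is decidable. The union of two decidable theories need not be decidable [1]. The classical sufficient conditions are of two kinds.

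*Symmetric conditions* constrain both theories. Nelson and Oppen [11] require disjoint signatures and stable infiniteness. Ghilardi [6] allows a shared universal theory that is effectively locally finite and has a model completion with which both theories are compatible.

*Asymmetric conditions* constrain mainly one theory. Examples are shininess [16] and strong politeness [14, 8], which coincide for decidable theories [2]. When symbols are shared, one can reduce a theory to the shared language [9, 15, 20].

Toledo, Przybocki and Zohar [17] showed that no hypothesis of the disjoint methods can simply be deleted, and proposed to find necessary conditions. The best results so far are those of Przybocki, Toledo and Zohar [12]. They prove that a decidable theory combines with all decidable theories iff it is shiny, and with all decidable stably infinite theories iff it is stably infinite. They also treat gentle combination [5], and further sharp theorems appear in [18, 19].

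All these characterizations concern one sort and disjoint signatures, where combination depends only on sets of cardinalities. The many-sorted case, for which politeness was invented, is left open in [12, 18]. To my knowledge, no such characterization was known with shared symbols.

This paper proves converses to both kinds of condition in the many-sorted, non-disjoint setting. Theorem A shows that reduction is necessary. Theorem B shows that Ghilardi's hypotheses are necessary. Theorem C shows that the obstructions already occur for finitely axiomatized theories. The sufficiency directions are a common form of the methods cited above; the converses are the contribution.

## 2. Definitions and results

We use many-sorted first-order logic with equality and nonempty sorts. Signatures are countable and computably presented. A theory is any set of sentences, and Sat(T) is the set of T-satisfiable quantifier-free formulas. A theory is *fully decidable* if the set of all its first-order consequences is decidable. It is *c.e.* if it has a computably enumerable axiomatization.

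### Interfaces

An **interface** consists of a signature Σ₀ and consistent Σ₀-theories T₀ ⊆ T\* such that Sat(T₀) = Sat(T\*) and this set is decidable.

A theory *over* the interface is a theory T ⊨ T₀ in a signature Σ ⊇ Σ₀. It is **compatible** if Sat(T) = Sat(T ∪ T\*). A **partner** of T is a compatible theory whose signature shares with Σ exactly the sorts and symbols of Σ₀.

- If T₀ = T\*, every theory over the interface is compatible.
- If Σ₀ has no symbols, T₀ = ∅, and T\* says that the shared sorts are infinite, then compatible means stably infinite.
- If T₀ is universal and T\* is its model completion, we get Ghilardi's notion of compatibility.

### Spectra and reducibility

For a finite tuple x̄ of distinct variables of shared sorts, let X = X(x̄) be the compact space of complete Σ₀-types in x̄ consistent with T₀. Let K = K(x̄) be the closed subspace of types containing T\*. Write [θ] for the set of types containing θ.

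Write p ≤ q if every existential formula in p belongs to q. Equivalently, some realization of p embeds into some realization of q.

A **query** is a pair (φ, x̄), where φ is a quantifier-free Σ-formula that may have further variables. Its **spectrum** Spec_T(φ, x̄) ⊆ X is the set of Σ₀-types of x̄ in T-interpretations satisfying φ. It is closed, by compactness. When the query is understood, C denotes its spectrum.

**Definition.**

- T is **smooth** if, for every query, p ∈ C and p ≤ q ∈ K imply q ∈ C.
- A **witness** for a query is an existential Σ₀-formula ψ(x̄) with C ∩ K = [ψ] ∩ K.
- T is **reducible** if it is smooth and a witness can be computed from every query.

With one sort, no shared symbols and T\* = ∅, a type is an arrangement of x̄ together with a cardinality. Reducible then means shiny.

### Finitary backgrounds

For existential π(x̄), let D_π be the set of q ∈ K whose existential formulas are exactly the existential T\*-consequences of π. Call π **prime** if D_π ≠ ∅. This holds whenever one model of T\* ∪ {π} embeds, preserving x̄, into all the others.

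Call T\* **finitary** if T\*-entailment between existential formulas is decidable, and every existential formula can be effectively rewritten as a T\*-equivalent finite disjunction of primes. There are two basic examples.

**(E1)** Σ₀ has finitely many sorts and no symbols, and T\* says that certain sorts (possibly none) are infinite. Every existential formula is a disjunction of formulas ∃ȳ δ(x̄, ȳ) with δ an arrangement. Each of these has a least model. This T\* is also fully decidable.

**(E2)** Σ₀ is finite, and T\* is universal, decidable and *locally finite*: in each finite tuple of variables there are finitely many terms up to provable equality. Representative terms can be found by generating terms until some depth adds nothing new.

Pad ȳ so that it has a variable of each sort. Then ∃ȳ α is a disjunction of formulas ∃ȳ δ, where δ is a satisfiable complete quantifier-free type. The finite structure described by δ is a least model of ∃ȳ δ. Entailment is decided by evaluation in these structures.

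Example (E2) covers every finite relational signature with no axioms. It also covers finitely many unary predicates, linear orders and Boolean algebras, and these three are fully decidable.

### Results

For a theory T over an interface, consider the following conditions.

- **(a)** T is reducible.
- **(b)** One oracle machine decides Sat(T ∪ U) from the oracle Sat(U), for all partners U.
- **(c)** For each partner U, Sat(T ∪ U) is Turing reducible to Sat(U).
- **(d)** For each decidable partner U, the union T ∪ U is decidable.

Condition (b) says that T has a combination method treating the other solver as a black box. Here partners take their symbols from a fixed computable stock. Conditions (c) and (d) require no uniformity in U.

**Theorem A.** *Over every interface, (a) ⇒ (b) ⇒ (c) ⇒ (d), and (a) gives a machine making a single oracle call. Conversely:*

1. *Condition (c) implies that T is smooth and that every query has a witness. If T\* is c.e., then (b) ⇒ (a).*
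2. *If T\* is fully decidable, then (c) ⇒ (a).*
3. *If T\* is finitary, then (c) ⇒ (a). Moreover, (d) gives a single-call machine that is correct for all decidable partners.*
4. *If T\* is finitary and fully decidable, then (d) ⇒ (a).*

Section 9 shows that "finitary" cannot be dropped from part 4.

Recall that T\* is the *model completion* of T₀ if T\* together with the diagram of any model of T₀ is consistent and complete.

**Theorem B.** *If T\* is fully decidable, the following are equivalent.*

- *(i) Any two decidable compatible theories sharing exactly Σ₀ have a decidable union.*
- *(ii) T\* is the model completion of T₀, and |K(x̄)| is finite and computable from x̄.*

*When they hold, a theory over the interface satisfies (d) iff it is decidable and compatible.*

**Theorem C.** *Suppose Σ₀ is finite and T₀ is c.e. Then Theorem A(4) remains true if (d) is assumed only for finitely axiomatized partners. Theorem B remains true if (i) is restricted to finitely axiomatized theories.*

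The partners in Theorem C have one private sort, and this is unavoidable. In one-sorted logic, every gentle theory combines with every finitely axiomatized decidable theory [5], yet gentle theories need not be shiny. The proofs of Theorems A and B add no sorts, so they recover the two characterizations from [12] quoted above.

**Corollary 1 (strong politeness is necessary).** *Let S be a finite set of sorts of a theory T. The following are equivalent.*

1. *T ∪ U is decidable for every decidable U sharing with T the sorts S and nothing else.*
2. *The same holds for every such U that is finitely axiomatized.*
3. *T is decidable and strongly polite with respect to S.*

**Corollary 2 (converse of Ghilardi's theorem).** *Let Σ₀ be finite, T₀ universal and T\* fully decidable. Then (i) holds iff T₀ is locally finite and T\* is its model completion.*

**Corollary 3 (shared arithmetic).** *Let T₀ = T\* be Presburger arithmetic, and let T be the complete theory of a structure M with Σ₀-reduct (ℤ, 0, 1, +, <). Then (c) holds iff from each query (φ, x̄) one can compute a Presburger formula defining the projection to x̄ of the solution set of φ in M.*

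## 3. Basic facts and sufficiency

For D ⊆ X, let E(D) be the set of existential formulas belonging to some type in D. Put

↓D = {p ∈ X : every existential formula of p is in E(D)}.

This set is closed, contains D, and satisfies E(↓D) = E(D).

Call D **admissible** if it is closed and E(D) = E(D ∩ K). Closed subsets of K are admissible, and so is X. If D is admissible, so is ↓D.

**Lemma 1.**

1. *Let U be a partner of T. Let φ and φ′ be quantifier-free formulas in their respective signatures, with all common variables in x̄. Then φ ∧ φ′ is (T ∪ U)-satisfiable iff Spec_T(φ, x̄) meets Spec_U(φ′, x̄).*
2. *If D is admissible and p ∈ ↓D, then p ≤ q for some q ∈ D ∩ K.*
3. *If U is compatible, each of its spectra D is admissible, and E(D) is computable from Sat(U).*
4. *If A ⊆ K is clopen and upward closed in K, then A = K ∩ [ψ] for some existential ψ.*

*Proof.* (1) This is Robinson's joint consistency theorem, with x̄ treated as shared constants. Its many-sorted form follows from many-sorted interpolation [4].

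(2) The closed sets D ∩ K ∩ [χ], for existential χ ∈ p, have the finite intersection property.

(3) Let D = Spec_U(φ′, x̄), and take ȳ fresh. Then ∃ȳ α ∈ E(D) iff φ′ ∧ α ∈ Sat(U). Likewise, ∃ȳ α ∈ E(D ∩ K) iff φ′ ∧ α ∈ Sat(U ∪ T\*).

(4) This is the Łoś–Tarski argument. For p ∈ A and q ∈ K ∖ A, some existential formula is in p but not in q. By compactness of K ∖ A, a finite conjunction of these belongs to p and fails throughout K ∖ A. By compactness of A, a finite disjunction of such conjunctions defines A. ∎

**Proof of (a) ⇒ (b).** Take U, φ, φ′, x̄ as in Lemma 1(1), and let ψ be a witness for (φ, x̄). We claim:

(★) φ ∧ φ′ is (T ∪ U)-satisfiable iff ψ ∧ φ′ is U-satisfiable.

With D = Spec_U(φ′, x̄), this says that C meets D iff ψ ∈ E(D).

If p ∈ C ∩ D, choose q ∈ D ∩ K above p. Smoothness gives q ∈ C, so ψ ∈ q. Conversely, if ψ ∈ E(D) = E(D ∩ K), then D meets K ∩ [ψ] ⊆ C. This proves (★).

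Naming subterms and passing to disjunctive normal form turns any input into an equisatisfiable disjunction of such formulas φ ∧ φ′. Replace each φ by its witness, replace the existentially quantified variables by fresh free ones, and call the oracle once. ∎

The implications (b) ⇒ (c) ⇒ (d) are immediate.

## 4. Test theories

A **test family** is a sequence of admissible sets Dᵢ ⊆ X(x̄ᵢ), with x̄ᵢ computable from i. For an oracle Z, the family is *Z-decidable* if Z decides the relation χ ∈ E(Dᵢ). We omit Z when it is empty.

The next lemma generalizes the test theories of [17, 12].

**Lemma 2.** *For every Z-decidable test family there are a compatible theory U, with Sat(U) computable from Z, and a computable sequence of quantifier-free formulas βᵢ(x̄ᵢ) such that Spec_U(βᵢ, x̄ᵢ) = Dᵢ.*

*Proof.* Add fresh propositional symbols Pᵢ, and constants c_{σ,j} for each shared sort σ and j ∈ ℕ. Choose computably a tuple c̄ᵢ of distinct constants matching the sorts of x̄ᵢ. The axioms of U are:

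- T₀;
- ¬(Pᵢ ∧ Pⱼ) for i ≠ j;
- Pᵢ → θ(c̄ᵢ) whenever Dᵢ ⊆ [θ].

Let βᵢ be Pᵢ ∧ x̄ᵢ = c̄ᵢ. Its spectrum is Dᵢ, because Dᵢ is closed.

Consider a conjunction of literals, and let α be its part without the symbols Pᵢ. The conjunction is unsatisfiable if its P-literals are contradictory or include two different positive ones. Otherwise there are two cases.

If there is no positive P-literal, make every Pᵢ false and treat the new constants as variables. Satisfiability in U and in U ∪ T\* reduces to satisfiability of α in T₀ and in T\*, respectively. These are equivalent and decidable.

If Pᵢ is the only positive P-literal, form χ(x̄ᵢ) from α by renaming its variables apart from x̄ᵢ, replacing c̄ᵢ by x̄ᵢ, and existentially quantifying all other variables and new constants. The conjunction is U-satisfiable iff χ ∈ E(Dᵢ). It is (U ∪ T\*)-satisfiable iff χ ∈ E(Dᵢ ∩ K). These are equivalent and decidable from Z. ∎

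Call T **Z-combinable** if Z computes Sat(T ∪ U) for every partner U such that Z computes Sat(U). Condition (d) is the case Z = ∅, and (c) gives this for every Z. Lemmas 1 and 2 yield:

> **Test principle.** If T is Z-combinable and (Dᵢ) is a Z-decidable test family, then Z decides, given i and φ, whether Dᵢ meets Spec_T(φ, x̄ᵢ).

Fix a computable enumeration χ₀, χ₁, … of the existential formulas in x̄. The next lemma uses halting times as in [1, 17], in the manner of the classical Banach–Mazur continuity argument.

**Lemma 3.** *Let T be Z-combinable and let C be one of its spectra. Let D, D₀, D₁, … be a Z-decidable test family in the same variables, such that*

χₖ ∈ E(Dₙ) ⇔ χₖ ∈ E(D) for all k < n.

*If D meets C, then some Dₙ meets C.*

*Proof.* Put Fₑ = Dₙ if the e-th machine with oracle Z halts at exactly step n, and Fₑ = D if it never halts.

To decide whether χₖ ∈ E(Fₑ), run the machine for k steps. If it halts at a step n ≤ k, consult Dₙ. Otherwise consult D. So (Fₑ) is a Z-decidable test family.

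If D meets C and no Dₙ does, then Fₑ meets C exactly when the machine does not halt. By the test principle, Z would decide its own halting problem. ∎

**Lemma 4.** *Let T be Z-combinable, and let D be admissible with E(D) computable from Z. If ↓D meets a spectrum C of T, then so does D.*

*Proof.* Apply Lemma 3 to the set ↓D and the constant sequence D. ∎

## 5. The converses in Theorem A

### 5.1 Part 1

Assume (c), and fix a query. If p ∈ C and p ≤ q ∈ K, then Lemma 4 with D = {q} and Z = q gives q ∈ C. Hence T is smooth.

Next, C ∩ K is open in K. Otherwise there are q ∈ C ∩ K and qₙ ∈ K ∖ C such that qₙ agrees with q on χ₀, …, χₙ₋₁. Let Z code q and the sequence (qₙ). Then D = {q} and Dₙ = {qₙ} contradict Lemma 3.

So C ∩ K is clopen and upward closed in K, and Lemma 1(4) gives a witness. This argument still works if the reductions in (c) may use a fixed additional oracle, since we can include that oracle in Z.

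Now suppose T\* is c.e. and a machine satisfies (b). For q ∈ K, let U_q be the partner q(c̄), where c̄ are fresh constants. On input φ ∧ x̄ = c̄ and with oracle Sat(U_q), the machine decides whether q ∈ C. Each oracle question translates effectively, independently of q, into a question "does χ belong to q?"

Enumerate all halting runs on this input, under all possible sequences of oracle answers. Let θⱼ be the conjunction of the formulas χ or ¬χ assumed in the j-th run. Every q ∈ K contains some θⱼ. By compactness, T\* proves θ₀ ∨ … ∨ θₘ for some m, and we can find such an m by searching for proofs.

Let θ be the disjunction of those θⱼ with j ≤ m whose runs accept. Then K ∩ [θ] = K ∩ C. An existential formula T\*-equivalent to θ exists, so a second proof search finds one. ∎

### 5.2 Part 2

Here we must obtain a single algorithm from reductions that may vary with the partner. We use the cone avoidance theorem [7]:

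> If every member of a nonempty Π⁰₁ subclass of 2^ℕ computes a set W, then W is decidable.

Assume T\* is fully decidable. Enumerate all Σ₀-formulas in x̄, and regard types as binary sequences. For T\*-satisfiable θ, let ℓ(θ) and r(θ) be the lexicographically least and greatest types in K ∩ [θ]. Both are computable uniformly in θ and x̄, one bit at a time.

Assume (c). By the test principle, the following are decidable uniformly in the query and θ:

"K ∩ [θ] meets C" and "ℓ(θ) ∈ C".

Let J be the decidable set of triples j = (φ, x̄, θ) with θ(x̄) T\*-satisfiable. Write θⱼ for the last component and Cⱼ for the spectrum of (φ, x̄). Put

W = {j ∈ J : K ∩ [θⱼ] ⊈ Cⱼ}.

Since Cⱼ is closed, j ∈ W iff there is a θ′ such that θⱼ ∧ θ′ is T\*-satisfiable and ℓ(θⱼ ∧ θ′) ∉ Cⱼ. So there is a search that halts exactly for j ∈ W, and then returns a program for a type tⱼ ∈ (K ∩ [θⱼ]) ∖ Cⱼ.

Let 𝒫 be the class of families G = (qⱼ), indexed by J and coded as binary sequences, such that

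- qⱼ ∈ K ∩ [θⱼ] for every j, and
- qⱼ = tⱼ for every j ∈ W.

This class is nonempty. It is Π⁰₁, because any violation is detected at a finite stage. For the second condition, one waits for the search to halt and for a disagreement to appear.

Take G ∈ 𝒫. The singletons {qⱼ} form a G-decidable test family, so G decides whether qⱼ ∈ Cⱼ. By construction, this holds iff j ∉ W. Thus every member of 𝒫 computes W, and W is decidable.

We can now decide both K ∩ [ψ] ⊆ C and K ∩ [¬ψ] ∩ C = ∅. That is, we can recognize witnesses. One exists by part 1, so we can find it. Smoothness also holds by part 1. ∎

### 5.3 Parts 3 and 4

Assume T\* is finitary and (d) holds. Fix a query. Let Πₙ be the finite set of primes in the computed decompositions of χ₀, …, χₙ₋₁, and let Π be the union of the Πₙ.

Call π ∈ Π *good* if D_π meets C, and *bad* otherwise. The set E(D_π) consists of the existential consequences of π. By the test principle, goodness is therefore decidable, uniformly in the query. Let ψₙ be the disjunction of the good primes in Πₙ.

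**Claim.** *One can compute an n such that K ∩ [¬ψₙ] misses C.*

*Proof.* The sets K ∩ [¬ψ], for existential ψ, form a decidable test family, since χ ∈ E(K ∩ [¬ψ]) iff χ does not T\*-entail ψ. So we can test each n, and need only show that some n works.

Suppose none does. Put

D = ⋂ₙ (K ∩ [¬ψₙ]),  Dₙ = ⋃ {D_π : π ∈ Πₙ is bad}.

By compactness D meets C, whereas no Dₙ does.

We first show Dₙ ⊆ D. Suppose a type in D_π contains a good prime ρ. Then π entails ρ, so D_ρ ⊆ ↓D_π. Hence ↓D_π meets C, and π is good by Lemma 4. So for bad π, no type in D_π contains a good prime, as required.

Now let k < n. If χₖ ∈ E(D), some prime in the decomposition of χₖ belongs to a type in D, and that prime must be bad. Conversely, if the decomposition contains a bad prime π, then

χₖ ∈ E(D_π) ⊆ E(Dₙ) ⊆ E(D).

Thus E(D) is decidable and agrees with E(Dₙ) on χ₀, …, χₙ₋₁. The sets E(Dₙ) are uniformly decidable too. This contradicts Lemma 3. ∎

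Let ψ = ψₙ for the n given by the claim, so that C ∩ K ⊆ [ψ].

**If T is smooth, then ψ is a witness.** Let q ∈ K contain a good prime π, and choose p ∈ D_π ∩ C. Then p ≤ q, so q ∈ C. With part 1, this proves (c) ⇒ (a).

**If T\* is fully decidable, then T is smooth.** Suppose p ∈ C and p ≤ q ∈ K ∖ C. Choose θ ∈ q such that [θ] misses C, and put A = K ∩ [θ]. Then E(A) is decidable, ↓A meets C, and A does not. This contradicts Lemma 4, and part 4 follows.

**In any case, (★) holds for decidable partners.** Let B be a spectrum of such a partner. If ψ ∈ E(B) = E(B ∩ K), then D_π ⊆ ↓B for some good π. So B meets C by Lemma 4.

If ψ ∉ E(B), put A = K ∩ [¬ψ]. Then B ∩ K ⊆ A, so B ⊆ ↓A. Since A misses C, Lemma 4 shows that ↓A misses C, and hence so does B. This completes part 3. ∎

## 6. Proof of Theorem B

Let ā have type p in a model of T₀. By compactness, the types in K above p are exactly those q ∈ K for which q(ā) is consistent with the diagram of that model. At least one exists, by Lemma 1(2). So T\* is the model completion of T₀ iff:

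(MC) For every x̄, each p ∈ X lies below exactly one q ∈ K.

### (ii) ⇒ (i), and the last assertion

By (MC), the relation ≤ is equality on K. Since K is finite, Lemma 1(4) shows that each of its types is isolated in K by an existential formula. Knowing m = |K|, we find such formulas π₁, …, πₘ by searching for m satisfiable, pairwise inconsistent existential formulas modulo T\*. They are prime, so T\* is finitary.

Let T be decidable and compatible. If p ∈ C and p ≤ q ∈ K, then Lemma 1 gives q′ ∈ C ∩ K above p, and q = q′ by (MC). So T is smooth. By compatibility, the disjunction of those πⱼ for which φ ∧ πⱼ is T-satisfiable is a witness. Thus T is reducible, which gives (d) and hence (i).

Conversely, a theory satisfying (d) is reducible by Theorem A(4). It is decidable, because T₀ is a decidable partner. It is compatible, because smoothness makes every nonempty spectrum meet K.

### (i) ⇒ (ii)

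Apply Lemma 2 twice, with disjoint new symbols. Then (i) and Lemma 1 give:

(†) For any two decidable test families (Fᵢ) and (F′ᵢ) with matching variables, it is decidable whether Fᵢ meets F′ᵢ.

**Step 1: (MC) holds.** Suppose p lies below distinct q, q′ ∈ K. Choose θ ∈ q ∖ q′, and put A = K ∩ [θ] and A′ = K ∩ [¬θ]. These sets are disjoint, but p ∈ ↓A ∩ ↓A′.

Let (Fₑ, F′ₑ) be (A, A′) if machine e halts, and (↓A, ↓A′) otherwise. The sets E(Fₑ) and E(F′ₑ) are decidable and do not depend on e. So (†) decides the halting problem, a contradiction.

**Step 2: isolation is decidable.** Call a T\*-satisfiable formula θ *wide* if K ∩ [θ] has at least two elements. In the notation of Section 5.2, this means ℓ(θ) ≠ r(θ). Applying (†) to the singletons {ℓ(θ)} and {r(θ)} shows that wideness is decidable, uniformly in x̄.

**Step 3: K is finite.** Fix x̄. View K as the set of paths through a computable binary tree without dead ends. Identify each node with the corresponding conjunction of formulas. Put

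Lₙ = {ℓ(τ) : τ is a wide node, |τ| ≤ n},

Rₙ = {r(τ) : τ is a wide node, |τ| ≤ n}.

Let L and R be the closures of ⋃Lₙ and ⋃Rₙ.

The sets Lₙ and Rₙ are disjoint. Indeed, if ℓ(τ) = r(τ′), then both nodes lie on this path. The path is then both leftmost and rightmost through the longer node, so that node is not wide.

A node τ with |τ| ≤ n lies on a path of L iff it lies on a path of Lₙ. To see this, suppose τ lies on ℓ(τ′), where τ′ is wide and |τ′| > n. Then τ is a prefix of τ′, so τ is wide and ℓ(τ) ∈ Lₙ. The same argument applies to R.

Let (Fₑ, F′ₑ) be (Lₙ, Rₙ) if machine e halts at step n, and (L, R) if it never halts. We can decide whether a node of length k lies on a path of Fₑ. Run the machine for k steps, consult Lₙ if it halts at a step n ≤ k, and consult Lₖ otherwise. The same works for F′ₑ, so both test families are decidable.

If K is infinite, it has a non-isolated point. Every node on that path is wide, so the point lies in L ∩ R. Then Fₑ meets F′ₑ iff machine e does not halt, contradicting (†).

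**Step 4: |K| is computable.** Search for a level of the tree with no wide node, and count its nodes. ∎

## 7. Proof of Theorem C

Call a decidable test family *effective* if there are uniformly c.e. sets of formulas Γᵢ with Dᵢ = {p ∈ X : Γᵢ ⊆ p}.

All families used to prove Theorem A(4) and (i) ⇒ (ii) are effective:

- The sets K ∩ [θ], the sets D_π and their finite unions, the intersection D in the claim of Section 5.3, and the computable singletons all have evident c.e. axioms.
- When E(A) is decidable, ↓A is axiomatized by the formulas ¬χ for existential χ ∉ E(A).
- Each relevant use of Lemma 3, including through Lemma 4, has Dₙ ⊆ D. To axiomatize Fₑ, enumerate the axioms of D, and add those of Dₙ if the machine halts at step n. Step 1 of Section 6 is handled in the same way.
- In Step 3 of Section 6, it is uniformly decidable which formulas hold throughout Fₑ, and likewise for F′ₑ.

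It therefore suffices to prove the following.

**Lemma 5.** *If Σ₀ is finite, T₀ is c.e. and the test family is effective, then the theory in Lemma 2 can be replaced by a single sentence.*

*Proof.* The theory U of Lemma 2 is now c.e. We first make its signature finite, then its axiomatization, and finally hide the auxiliary symbols from quantifier-free formulas.

Call a conjunction a *pattern* if it satisfies these conditions:

- It says that its distinct variables of the same sort have different values.
- Its other literals have the form f(ȳ) = z or ±R(ȳ), with variables as arguments.
- It has no complementary literals and gives no f(ȳ) two values.

By naming subterms and trying all identifications of variables, any quantifier-free formula effectively yields finitely many patterns. In every theory, the formula is satisfiable iff one of these is. So it suffices to check decidability and compatibility on patterns.

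**Step 1: a finite signature.** Add a private sort N, a constant 0, a function s : N → N, a predicate P on N, and functions f_σ : N → σ. In the axioms of U and in the formulas βᵢ, replace Pᵢ by P(sⁱ0) and c_{σ,j} by f_σ(sʲ0). Add the axioms sⁱ0 ≠ sʲ0 for i ≠ j. Call the resulting c.e. theory V.

Given a pattern β, follow its literals 0 = n₀, s(n₀) = n₁, … as far as possible. This chain may be empty. If it repeats a variable, β is V-unsatisfiable. Otherwise let β′ consist of:

- the Σ₀-literals of β;
- ±Pᵢ for each literal ±P(nᵢ);
- c_{σ,j} = y for each literal f_σ(nⱼ) = y.

A model of V and β gives a model of U and β′. Conversely, take a model of U and β′. Interpret N as ℕ together with one extra element for each N-variable off the chain. On ℕ, interpret the new symbols according to the translation. On the extra elements, interpret them as β prescribes, and arbitrarily where β is silent. This gives a model of V and β.

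Both constructions preserve the Σ₀-reduct. So V is decidable and compatible, and the translated βᵢ still have spectra Dᵢ.

**Step 2: a single axiom.** We use the Craig–Vaught strengthening of Kleene's theorem [3]:

> If a c.e. theory in a finite one-sorted relational signature has only infinite models, then its models are exactly the reducts of the models of one sentence with additional relation symbols.

For each relation, function graph and equality symbol R of V, take a new relation symbol R♭ of the same arity on N. Translate the axioms of V, written without nested terms, into these symbols, and add axioms of infinity. Apply the quoted theorem to this one-sorted theory.

Let γ be the conjunction of the resulting sentence with two further statements:

- For every sort σ of V, a new binary relation is the graph of a surjection g_σ : N → σ.
- Each R♭ is the pullback of R along these surjections.

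Given these two statements, each sentence is equivalent to its translation, by induction on formulas. So γ entails V. Conversely, N is infinite in every model of V. Every countable model of V therefore admits such surjections, and expands to a model of γ.

**Step 3: hiding.** For each relation symbol R introduced in Step 2, replace every occurrence of R(z̄) in γ by

∃u ∀v R°(z̄, u, v),

where R° is new and u, v are fresh variables of sort N. Call the result γ°. It still entails V.

Write a pattern as β ∧ ρ, where ρ collects the literals involving the symbols R°. Suppose β holds in a countable model of V. Expand that model to satisfy γ. Define R°(z̄, u, v) as ρ prescribes on the tuples that ρ mentions, and give it the truth value of R(z̄) on all other tuples.

Choose w ∈ N that is not the value of any variable of the pattern. If R(z̄) holds, then u = w witnesses ∃u ∀v R°(z̄, u, v). If R(z̄) fails, then v = w refutes every u. So we have a model of γ° ∧ β ∧ ρ with the same reduct to the signature of V.

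By Löwenheim–Skolem, γ° inherits from V its decidability, its compatibility and the spectra of the βᵢ. ∎

When two test theories are needed, as in (†), give them different private sorts and symbols. This proves Theorem C.

## 8. Proofs of the corollaries

**Corollary 1.** Recall that a *strong witness* with respect to S is a computable map wit on quantifier-free formulas with two properties [8].

- φ is T-equivalent to ∃ȳ wit(φ), where ȳ are the new variables.
- Let δ be an arrangement of finitely many variables with sorts in S. If wit(φ) ∧ δ is T-satisfiable, it has a T-model in which every element of a sort in S is the value of one of its variables.

Strong politeness requires a strong witness, together with the ability to enlarge the sorts in S to any larger cardinalities. For countable signatures, a strong witness and stable infiniteness with respect to S suffice [13, Theorem 2].

The implication 3 ⇒ 1 is the polite combination theorem [8], and 1 ⇒ 2 is trivial. Assume 2. Use the interface with sorts S, no symbols and T₀ = T\* = ∅. By (E1) and Theorem C, T is reducible. Hence it is decidable, and smoothness makes it stably infinite.

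Given φ, let x̄ list its variables with sorts in S, and compute a witness ∃ȳ α(x̄, ȳ). We may assume that ȳ is fresh and contains a variable of each sort in S, and that all of ȳ occurs in α. Put wit(φ) = φ ∧ α. The first property holds because the spectrum of (φ, x̄) is [∃ȳ α].

For the second, take a T-model of φ ∧ α ∧ δ. Let B be the finite Σ₀-structure consisting of the values of the variables with sorts in S. It satisfies α ∧ δ, so the type of x̄ in B lies in the spectrum. Since B is finite, (B, x̄) is isomorphic to the reduct of a T-model of φ. Transport the values of the remaining variables of α ∧ δ along this isomorphism. They do not occur in φ, so we obtain the required model. ∎

**Corollary 2.** By Theorem B, we may assume that T\* is the model completion of T₀. Let x̄ contain a variable of each sort. Two types in K with the same quantifier-free part both lie above the type of x̄ in the substructure it generates. That substructure is a model of T₀, so the two types are equal by (MC).

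Thus K is in bijection with the T₀-satisfiable complete quantifier-free types in x̄. These are finite in number for all x̄ iff T₀ is locally finite. For the "only if" direction, consider the formulas y = t(x̄).

If T₀ is locally finite, these types can be listed as in (E2). Types in smaller tuples are their projections, and can be counted using full decidability. So (ii) is equivalent to local finiteness. ∎

**Corollary 3.** Presburger arithmetic is fully decidable and model complete. So ≤ is equality, smoothness is automatic, and every formula is effectively equivalent to an existential one.

Let Y be the projection in the statement. Since T is the complete theory of M, the set [θ] meets C iff θ holds at some point of Y. If ψ defines Y, then the closed sets C and [ψ] meet the same basic open sets, so they are equal. Conversely, if C = [ψ], then taking θ to be x̄ = ā for integer tuples ā shows that ψ defines Y. Now apply Theorem A(2). ∎

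For example, the length pairs of solutions of the word equation xaby = yabx are not Presburger definable [10]. By Section 5.1, strings with concatenation and length have no general combination method over shared linear integer arithmetic, even given an oracle for the string theory itself.

## 9. The finitary hypothesis cannot be dropped

Over arithmetic, Theorem A characterizes (c) but not (d). The two conditions do differ there.

**Proposition.** *If T₀ = T\* is Presburger arithmetic, some theory satisfies (d) but not (a).*

*Proof.* Let H be Kleene's infinite computable binary tree with no computable path. Let h be its leftmost path, and τₘ its leftmost node of length m. For m ≥ n, the prefix τₘ↾n is lexicographically at most h↾n. By König's lemma, equality holds for all large m.

Put aₘ = 2ᵐ + Σ_{i<m} τₘ(i)2ⁱ and A = {aₘ : m ∈ ℕ}. With a new constant c, let

T = T\* ∪ {c ≠ aₘ : m ∈ ℕ}.

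The set A is infinite and has density zero, so it is not Presburger definable. Hence the query (x = c, x) has no witness, and (a) fails.

Let U be a decidable partner and φ(c) an input formula. Put D = Spec_U(φ(x), x) with x fresh, and identify integers with their types. The input is (T ∪ U)-satisfiable iff D ⊈ A.

By effective model completeness, we can decide whether any given formula holds in some type of D. Building types one formula at a time then shows that computable types are dense in D.

For n = 0, 1, …, compute the set Yₙ of strings that occur as the first n binary digits, least significant first, of types in D ∖ {a₀, …, aₙ₋₁}.

- If Yₙ is empty, answer "unsatisfiable".
- If Yₙ ⊈ H, answer "satisfiable". This is correct because, for m ≥ n, the first n digits of aₘ lie in H.

Suppose the procedure never stops. Then every computable type in D belongs to A, since otherwise its digits would form a computable path through H. By density, every member of Yₙ is τₘ↾n for some m ≥ n.

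Moreover, D contains aₘ for arbitrarily large m, because no Yₙ is empty. So h↾n is the lexicographically greatest member of Yₙ. This makes h computable, a contradiction. Hence the procedure always stops, and (d) holds. ∎
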